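\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\oM}{{\overline M}}
\newcommand{\ep}{\epsilon}

\title{On the effective cones of the fibers of\\ forgetful maps in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a projective variety is fibered over a base, its effective cone
projects onto the effective cone of the generic fiber. This quotient
records which divisors become effective after vertical components are
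added. It can be finitely generated even when the cone of the total space
is not. We study it for the forgetful maps
$$\oM_{0,n}\ra \oM_{0,r},\qquad 3\le r<n,$$
between moduli spaces of stable pointed rational curves. For $r=3$ the base
is a point, and the question concerns $\oM_{0,n}$ itself.

Hassett and Tschinkel \cite{HT} proved, with computer assistance, that the
effective cone of $\oM_{0,6}$ is generated by the boundary and by the
fifteen fixed-point divisors of Keel and Vermeire \cite{Ve}. Castravet
\cite{Ca} then showed, without a computer, that the same divisors generate
the Cox ring. Further extremal divisors for $n\ge 7$ were found by Castravet
and Tevelev \cite{CT}, by Opie \cite{Op}, and by Dutour Sikiri\'c and
Jovinelly \cite{DJ}. The last paper also computes the effective cone of the
blow-up of $\bP^4$ along six points and the fifteen lines joining them.
It is now known that the closed effective cone of $\oM_{0,n}$ is not
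polyhedral for $n\ge 7$. This was proved for $n\ge 10$ in \cite{CLTU}, for
$n\ge 8$ by Mullane \cite{Mu}, and for $n=7$ by Braun \cite{Br}. So the
theorem of \cite{HT} has no finite analogue for larger $n$ when $r=3$.

\

We determine exactly how far it extends when $r$ is allowed to vary. Our
main result (Theorem~\ref{thm:main}) describes the effective cone of every
smooth fiber of $\oM_{0,7}\ra\oM_{0,4}$. These threefolds are blow-ups of
$\oM_{0,6}$ of Picard number $20$. The cone has exactly $104$ extremal
rays, spanned by $32$ boundary divisors, $60$ Keel--Vermeire divisors and
$12$ of the divisors found by Opie. The theorem of \cite{HT} follows by
push-forward. We also obtain the effective cone of $\oM_{0,7}$ modulo the
divisors vertical for a cross-ratio (Corollary~\ref{cor:seven}).

We then show that this is the last finite case (Theorem~\ref{thm:class}).
{\em The closed effective cone of a smooth fiber of
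$\oM_{0,n}\ra\oM_{0,r}$ is polyhedral if and only if $n-r\le 2$, or
$n-r=3$ and $n\le 7$.} Thus generators are known whenever there are
finitely many. For $n\ge 8$ polyhedrality already fails on every smooth
three-dimensional fiber, which strengthens the theorem of \cite{Mu}. The
only case taken from the literature is $(n,r)=(7,3)$, which is Braun's
theorem. We do not determine the infinitely many generators in that case.

\

The results hold over any algebraically closed field, and the proofs use no
computer. As in \cite{HT}, we obtain inequalities by restricting a prime
divisor to known surfaces. We then decompose its leading term along the
small diagonal and lift the decomposition by solving a transportation
problem. Lifting from a surface is also the strategy of \cite{Ca}. The
negative result comes from an explicit fibration by plane cubics. The use
of genus one curves for this purpose follows \cite{CLTU}, and the use of
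rational maps with complete one-dimensional fibers follows \cite{Mu}.

\section{Generalities on cones and flows}
\label{sect:gen}

For a smooth projective variety $X$, let
$\NE^1(X)\subset\NS(X)\otimes\bR$ be the closure of the cone generated by
effective divisors. A linear image of a polyhedral cone is polyhedral, and
hence closed. Consequently, if a linear map carries the effective cone of
$X$ onto that of $Y$ and $\NE^1(X)$ is polyhedral, then $\NE^1(Y)$ is the
image of $\NE^1(X)$. We apply this to push-forward under a birational
morphism and to restriction to a generic fiber.

We need two known results. First, a smooth projective rational surface with
big anticanonical divisor has a finitely generated Cox ring, in any
characteristic \cite{TVV}. If its Picard number is at least three, its
effective cone is therefore generated by curves of negative
self-intersection.

The second is the supply--demand theorem \cite{Ga}. Let
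$R_i,\gamma_s,c_{is}\ge 0$ be finitely many real numbers with
$\sum R_i=\sum\gamma_s$. There is a matrix $0\le g_{is}\le c_{is}$ with row
sums $R_i$ and column sums $\gamma_s$ if and only if
$$\sum_{i\in I}R_i\le\sum_s\min\Big(\gamma_s,\sum_{i\in I}c_{is}\Big)
\quad\text{for every set $I$ of rows.}\eqno(\dagger)$$
We write $x^+=\max(x,0)$.

\section{Geometry of the fibers}

\subsection{The fibers as blow-ups}

Let $A\subset\bP^1$ consist of $r\ge 3$ distinct points, and let $X_A[q]$
be the corresponding fiber of $\oM_{0,r+q}\ra\oM_{0,r}$. The positions
$x_1,\ldots,x_q$ of the remaining points give a birational morphism
$X_A[q]\ra(\bP^1)^q$. It is a composition of reduction maps between spaces
of weighted curves \cite{Ha}; see also \cite{KS}. We have $X_A[1]=\bP^1$,
and $X_A[2]$ is the blow-up of $(\bP^1)^2$ at the points $(s,s)$, $s\in A$.

Put $V_A=X_A[3]$. Throughout, $\{i,j,k\}=\{1,2,3\}$. To obtain $V_A$ from
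$(\bP^1)^3$, first blow up the points $(s,s,s)$, $s\in A$. Then blow up the
proper transforms of the small diagonal and of the lines
$$L_{is}=\{x_j=x_k=s\},$$
which are now disjoint. Denote the exceptional divisors by $E_s$, $E$ and
$E_{is}$, and the classes of the fibers of the three projections by $H_i$.
Every divisor class has a unique expression
$$D=\sum_i e_iH_i-mE-\sum_s p_sE_s-\sum_{i,s}u_{is}E_{is}.$$
For the proper transform of a surface, $(e_1,e_2,e_3)$ is its degree and
$m,p_s,u_{is}$ are its multiplicities along the centers. We put
$$e=e_1+e_2+e_3,\qquad U_s=u_{1s}+u_{2s}.$$
We call $i$ a {\em row}, $s$ a {\em column} and $is$ a {\em cell}.

The boundary consists of the exceptional divisors and the proper transforms
$D_{is}$ of $\{x_i=s\}$ and $D_{jk}$ of $\{x_j=x_k\}$. Let $\cB$ be the cone
they generate. A class in $\cB$ stays in $\cB$ if any of $m,p_s,u_{is}$ is
decreased.

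\subsection{Fixed-point divisors and Opie's divisors}

Suppose $r=4$, so that there are $32$ boundary divisors. The letters
$a,b,c,d$ denote the elements of $A$ in any order, and definitions are
understood up to permuting rows and columns.

Choose six of the seven points and divide them into three pairs. The
{\em fixed-point}, or Keel--Vermeire, divisor is the closure of the locus
where an involution of $\bP^1$ interchanges the points of each pair. We use
two kinds. A {\em matching} is a set of three cells in distinct rows and
distinct columns; the remaining column is {\em free}. For the matching
$M=\{1a,2b,3c\}$, the pairs $(x_1a)(x_2b)(x_3c)$ give
$$F_M:\quad (x_1-b)(x_2-c)(x_3-a)=(x_1-c)(x_2-a)(x_3-b).$$
The pairs $(x_1x_2)(ab)(x_3c)$ give, when $(a,b,c)=(0,\infty,1)$,
$$F_{3;ab;c}:\quad x_1x_2=x_3.$$

Finally, take $d=\infty$ and $f(x)=(x-a)(x-b)(x-c)$, and define
$$G_{3;d}:\quad x_3\,\frac{f(x_1)-f(x_2)}{x_1-x_2}
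=\frac{x_2f(x_1)-x_1f(x_2)}{x_1-x_2}.$$
This says that a function with divisor $a+b+c-x_3-2d$ takes equal values at
$x_1$ and $x_2$. It is the restriction to $V_A$ of Opie's divisor of type
$(2,1,-1,-1,-1)$ \cite{Op}. On the small diagonal the equation becomes
$f=0$. Off $x_1=x_2$ its two coefficients vanish together only where
$f(x_1)=f(x_2)=0$. So they are coprime, and $G_{3;d}$ is irreducible.

The classes can be read off from the equations:
$$
\begin{array}{c|c|c|c|c|l}
 &\text{number}&(e_1,e_2,e_3)&m&(p_a,p_b,p_c,p_d)&\text{cells with }u=1\\
\hline
D_{3a}&12&(0,0,1)&0&(1,0,0,0)&1a,2a\\
D_{12}&3&(1,1,0)&1&(1,1,1,1)&3a,3b,3c,3d\\
F_M&24&(1,1,1)&1&(1,1,1,1)&1a,2b,3c\\
F_{3;ab;c}&36&(1,1,1)&0&(1,1,1,0)&1a,2a,1b,2b\\
G_{3;d}&12&(2,2,1)&0&(1,1,1,2)&1a,2a,1b,2b,1c,2c,3d
\end{array}
$$
All other $u_{is}$ are zero.

\section{Analysis of surfaces}

\subsection{Two-dimensional fibers}

\begin{prop}\label{prop:two}
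For every $A$, the cone $\NE^1(X_A[2])$ is generated by boundary curves.
\end{prop}

\begin{proof}
Consider an irreducible curve in $(\bP^1)^2$, other than the diagonal, with
degree $(e_1,e_2)$ and multiplicity $u_s$ at $(s,s)$. Intersecting with the
diagonal gives $\sum u_s\le e_1+e_2$. Hence some union of lines $x_1=s$ and
$x_2=s$, $s\in A$, has the same degree and at least the same
multiplicities.
\end{proof}

\subsection{Curves sweeping out the generators}

For the rest of this section $r=4$, and $D\subset V_A$ is the proper
transform of an irreducible surface $\{\phi=0\}\subset(\bP^1)^3$.

Expand $\phi$ in the $x_i-a$. Every exponent $\alpha$ that occurs satisfies
$\alpha_1+\alpha_2+\alpha_3\ge p_a$ and $\alpha_j+\alpha_k\ge u_{ia}$.
Suppose that the $x_i-a$ vanish along a branch of a curve to orders at least
$(1,1,1)$, $(1,1,0)$ or $(1,1,2)$. Then $\phi$ vanishes to order at least
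$p_a$, $u_{3a}$ or $U_a$, respectively. These bounds add when the orders
add. We also have
\begin{gather}
0\le u_{ia},\qquad 0\le m\le p_a,\label{i1}\\
m+u_{1a}+u_{2a}+u_{3a}\le 2p_a,\label{i2}\\
p_a\le e_i+u_{ia}.\label{i3}
\end{gather}
Here (\ref{i1}) is clear. For (\ref{i2}), intersect the projectivized
tangent cone at $(a,a,a)$ with a general conic through the directions of
the three lines and the diagonal. For (\ref{i3}), take an exponent with
$\alpha_j+\alpha_k=u_{ia}$.

\begin{prop}\label{prop:ineq}
Each of the following inequalities holds unless $D$ is the surface named
beside it.
\begin{align}
m&\le e_3 && D_{12}\label{i4}\\
m+u_{3a}+u_{3b}+u_{3c}+u_{3d}&\le e_1+e_2 && D_{12}\label{i5}\\
p_a+p_b+u_{3c}+u_{3d}&\le e && D_{12}\label{i6}\\
m+U_a+U_b+u_{3c}+u_{3d}&\le e+e_3 && D_{12}\label{i7}\\
U_a+u_{3a}+U_b+u_{3b}+2p_c+2u_{3d}&\le 2e && D_{12}\label{i8}\\
U_a+u_{3b}+u_{3c}&\le e_1+e_2 && D_{3a}\label{i9}\\
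u_{1a}+u_{2b}+U_c+u_{3d}&\le e && D_{3c}\label{i10}\\
u_{1a}+u_{2b}+u_{3c}+p_d&\le e && F_{\{1a,2b,3c\}}\label{i11}\\
U_a+U_b+p_c+u_{3d}&\le e+e_3 && F_{3;ab;c}\label{i12}\\
U_a+U_b+U_c+u_{3d}&\le e+e_3 && G_{3;d}\label{i13}
\end{align}
\end{prop}

\begin{proof}
In each case we give a one-parameter family of maps
$t\mapsto(x_1,x_2,x_3)$ sweeping out the named surface. The form $\phi$ is
nonzero on a general member, and we compare its degree with its zeros.
Below, $\lambda$ is a general scalar and $g,g_i$ are automorphisms of
$\bP^1$.

For (\ref{i4}) and (\ref{i5}) use $(\lambda,\lambda,t)$ and
$(t,t,\lambda)$. For (\ref{i6}), (\ref{i7}) and (\ref{i8}) take
$(a,b,c)=(0,\infty,1)$ and use
$$(t,t,\lambda t),\qquad (t,t,\lambda t^2),\qquad
(y,y,t^2)\ \text{ with }\ y=\frac{t(t+\lambda)}{\lambda t+1}.$$
The second curve meets the diagonal at $t=1/\lambda$. On the third, the
values $t=0,-\lambda,\infty,-1/\lambda$ contribute
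$U_a,u_{3a},U_b,u_{3b}$. The roots of $t^2=1$ contribute $2p_c$, because
$y-1=(t^2-1)/(\lambda t+1)$. The roots of $y=d$ contribute $2u_{3d}$.

For (\ref{i9}) use $(t,g(t),a)$, where $g$ fixes $b$ and $c$.

For (\ref{i10}) use $(t,g(t),c)$, where $g(d)=d$ and $g(b)=a$. This curve
meets $L_{1c}$, $L_{2c}$, $L_{3d}$ and the line $\{x_1=b,\ x_2=a\}$. Write
$\phi=\sum(x_1-b)^\alpha(x_2-a)^\beta\phi_{\alpha\beta}(x_3)$. The
coefficient $\phi_{\alpha\beta}$ vanishes to order at least $u_{2b}-\alpha$
at $b$ and at least $u_{1a}-\beta$ at $a$. So the multiplicity of $\phi$
along the last line is at least $u_{1a}+u_{2b}-e_3$, which gives
(\ref{i10}).

For (\ref{i11}) use $(g_1(t),g_2(t),g_3(t))$, where $g_1$ fixes $b,c$,
$g_2$ fixes $c,a$, $g_3$ fixes $a,b$, and each $g_i(\lambda)=d$. The ratio
of the two sides of the equation of $F_M$ is constant on this curve and
equals $1$ at $t=\lambda$. So the curve lies on $F_M$.

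For (\ref{i12}) take $(a,b,c)=(0,\infty,1)$ and use $(t,g(t),tg(t))$, where
$g$ fixes $c$ and $d$.

For (\ref{i13}) take $d=\infty$, $x_1=t$ and $x_2=\lambda-t$. The equation
of $G_{3;d}$ gives $x_3$ as a fractional linear function of $x_1x_2$, so it
has degree at most two in $t$. When $x_1$ or $x_2$ is a root of $f$, $x_3$
is the same root. At $t=\infty$ the curve meets $L_{3d}$.
\end{proof}

If $D$ is not a boundary divisor, then
\begin{equation}\label{i14}
m+U_a+U_b+u_{hc}+u_{3d}\le e+e_3\qquad\text{for }h=1,2,3.
\end{equation}
For $h=3$ this is (\ref{i7}). For $h=1$, add
$m+u_{1a}+u_{1b}+u_{1c}\le e_2+e_3$ and $u_{3d}+u_{2a}+u_{2b}\le e_1+e_3$,
which follow from (\ref{i5}) and (\ref{i9}). The case $h=2$ is symmetric.

\subsection{The leading term along the diagonal}

A {\em cover} of $D$ assigns nonnegative real weights $\ep_i$ to the rows,
$\gamma_s$ to the columns and $\tau_M$ to the matchings, so that
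$$\sum\ep_i+\tau=m,\qquad \sum\gamma_s+\tau=e-2m,\qquad
\gamma_s\ge p_s-m,\qquad u_{is}\le\ep_i+\gamma_s+\tau_{is}.$$
Here $\tau=\sum_M\tau_M$ and $\tau_{is}=\sum_{M\ni is}\tau_M$.

\begin{prop}\label{prop:cover}
The divisor $D$ has a cover.
\end{prop}

\begin{proof}
The normal bundle of the small diagonal is ${\mathcal O}(2)^{\oplus2}$, so
its projectivization is $\bP^1\times\bP^1$. This surface contains four
fibers $\kappa_s$, over the points $s\in A$. It also contains three lines
$\rho_i$ of the other ruling, given by the directions $x_j=x_k$. Let $T$ be
its blow-up at the twelve points $\rho_i\cap\kappa_s$, with exceptional
curves $\xi_{is}$. Using the same letters for proper transforms,
$$-K_T\equiv\tfrac23\sum\rho_i+\tfrac12\sum\kappa_s+\tfrac16\sum\xi_{is}.$$
The support of this divisor is the preimage of an ample curve. Thus $-K_T$
is big, and any negative curve outside the support is a $(-1)$-curve.

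Suppose such a curve meets a general line of the ruling of the $\kappa_s$
in $\alpha$ points, and a general line of the other ruling in $\beta$
points. Its twelve multiplicities add up to $2\alpha+2\beta-1$.
Intersecting with the $\kappa_s$ and the $\rho_i$ bounds this sum by
$4\alpha$ and by $3\beta$. Hence $2\alpha-1\le\beta\le\alpha$, and
$\alpha=\beta=1$. By Section~\ref{sect:gen}, $\NE^1(T)$ is generated by the
$\rho_i$, the $\kappa_s$, the $\xi_{is}$, and the $(1,1)$-curves $C_M$
through the three points of a matching $M$.

The terms of $\phi$ of order $m$ along the diagonal define an effective
divisor on $\bP^1\times\bP^1$ with $\alpha=m$ and $\beta=e-2m$. It contains
$\kappa_s$ at least $p_s-m$ times. Its multiplicity at $\rho_i\cap\kappa_s$
is at least $u_{is}$, since the ideal of $L_{is}$ is $(x_j-s,\,x_j-x_k)$.
Remove $\sum(p_s-m)\kappa_s$, and express the proper transform of the rest
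in terms of the generators of $\NE^1(T)$. Let $\ep_i$, $\tau_M$ and
$\gamma_s-(p_s-m)$ be the coefficients of $\rho_i$, $C_M$ and $\kappa_s$.
Comparing degrees and multiplicities shows that this is a cover.
\end{proof}

\section{The effective cones of the fibers}

Here are the two theorems.

\begin{thm}\label{thm:main}
Let $V_A$ be any smooth fiber of $\oM_{0,7}\ra\oM_{0,4}$. The cone
$\NE^1(V_A)$ has exactly $104$ extremal rays. They are spanned by the $32$
boundary divisors, the $60$ fixed-point divisors $F_M$ and $F_{i;ab;c}$,
and the $12$ divisors $G_{i;d}$. Every prime divisor other than the
$G_{i;d}$ is numerically equivalent to a nonnegative combination of
boundary and fixed-point divisors.
\end{thm}

\begin{thm}\label{thm:class}
Let $A\subset\bP^1$ be any set of $r\ge3$ points and let $q\ge1$. Then
$\NE^1(X_A[q])$ is polyhedral if and only if $q\le2$, or $q=3$ and
$r\le4$. In these cases it is generated by boundary divisors, fixed-point
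divisors and Opie's divisors.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

Each exceptional divisor is the only prime divisor for which the
corresponding coefficient $m$, $p_s$ or $u_{is}$ is negative. The five
divisors in the table are the only prime divisors violating (\ref{i9}),
(\ref{i5}), (\ref{i11}), (\ref{i12}) and (\ref{i13}), respectively. So none
of the $104$ divisors is a nonnegative combination of the others.

Let $D$ be any other prime divisor. It satisfies (\ref{i1})--(\ref{i14}) for
all orderings of the rows and columns, and it has a cover. We shall subtract
from $D$ a nonnegative combination of the $D_{jk}$ and the fixed-point
divisors so that the remainder lies in $\cB$.

\medskip\noindent{\bf Step 1. A criterion for lying in $\cB$.}
Consider a real class
$$D'=\sum R_iH_i-m'E-\sum P_sE_s-\sum w_{is}E_{is},\qquad m'\le0.$$
Put $R=R_1+R_2+R_3$ and
$$W_s=w_{1s}+w_{2s},\qquad S_s=W_s+w_{3s},\qquad
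\Gamma_s=\max(0,P_s,w_{1s},w_{2s},w_{3s}).$$
Call $\gamma=(\gamma_s)$ {\em admissible} if $\gamma_s\ge\Gamma_s$,
$2\gamma_s\ge S_s$ and $\sum\gamma_s=R$. For such $\gamma$ put
$$\eta_{is}=w_{js}+w_{ks}-\gamma_s,\qquad \Phi_i=\sum_s\eta_{is}^+-R_i.$$
We also consider the conditions
$$\sum_s w_{is}^+\le R_j+R_k.\eqno({\rm T}_i)$$

\begin{lem}\label{lem:flow}
Let $\gamma$ be admissible.
\begin{enumerate}
\item[\rm(a)] If $({\rm T}_i)$ holds and $\Phi_i\le0$ for every $i$, then
$D'\in\cB$.
\item[\rm(b)] If $({\rm T}_i)$ holds, then $\Phi_j+\Phi_k\le0$.
\item[\rm(c)] If $({\rm T}_1)$ and $({\rm T}_2)$ hold and $\Phi_3=0$, then
$D'\in\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $R_i\ge0$ because $\Phi_i\le0$. Take
$c_{is}=\gamma_s-w_{is}$ in $(\dagger)$. For $I=\{i\}$ the condition is
$({\rm T}_i)$. For $I=\{j,k\}$ it is $\Phi_i\le0$. For $I=\{1,2,3\}$ it
follows from $S_s\le2\gamma_s$. So the matrix $(g_{is})$ exists. The
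divisor $\sum g_{is}D_{is}$ has degrees $R_i$ and multiplicities
$0\ge m'$, $\gamma_s\ge P_s$ and $\gamma_s-g_{is}\ge w_{is}$.

(b) Each of $\eta_{js}$, $\eta_{ks}$ and
$\eta_{js}+\eta_{ks}=w_{is}+S_s-2\gamma_s$ is at most $w_{is}$. Thus
$\eta_{js}^++\eta_{ks}^+\le w_{is}^+$, and we sum over $s$.

(c) Admissibility gives $w_{3s}^++\eta_{3s}^+\le\gamma_s$. Summing over $s$
gives $({\rm T}_3)$. Now apply (b) and (a).
\end{proof}

Two remarks about a single column will help in checking admissibility.
\begin{enumerate}
\item[(I)] If $w_{1s},w_{2s}\le\gamma_s\le W_s$ and $S_s\le2\gamma_s$, then
$w_{1s},w_{2s},\gamma_s\ge0$ and $w_{3s}\le\gamma_s$.
\item[(II)] If $\gamma_s\ge\max(w_{1s}^++w_{2s}^+,\,w_{3s})$, then
$S_s\le2\gamma_s$ and $\eta_{3s}\le0$.
\end{enumerate}

\noindent{\bf Step 2. Minimal covers.}
The covers of $D$ form a compact convex set. Take one with $\tau$ minimal,
and put
$$D'=D-\ep_1D_{23}-\ep_2D_{13}-\ep_3D_{12}-\sum\tau_MF_M.$$
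Then $m'=0$ and
$$R_i=e_i-m+\ep_i\ge0,\qquad P_s=p_s-m\ge0,\qquad
w_{is}=u_{is}-\ep_i-\tau_{is},\qquad R=e-2m-\tau.$$
The conditions on the column weights of a cover say exactly that
$\gamma_s\ge\Gamma_s$ and $\sum\gamma_s=R$.

Call a cell {\em tight} if $w_{is}=\gamma_s$, and a matching {\em used} if
$\tau_M>0$. To {\em replace} some rows, columns and matchings by others
means to lower the weights of the former and raise those of the latter by
the same small amount. No replacement that lowers $\tau$ can yield a cover.

Every cell of a used matching is tight. Otherwise, replace the matching by
a row and a column containing its other two cells.

Two distinct used matchings share two cells. Otherwise they differ in two
rows. Replace them by these two rows and the columns of their two cells in
the third row. It follows that at most two matchings are used, and that
their free columns differ. Let $\tau^s$ be the weight of the used matching
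with free column $s$, or zero if there is none.

If $\{1a,2b,3c\}$ is used, adding the equations of its tight cells gives
$$u_{1a}+u_{2b}+u_{3c}=(m-\tau)+(R-\gamma_d)+(2\tau+\tau^d)
=e-m-\gamma_d+\tau^d.$$
By (\ref{i11}), $\gamma_s\ge P_s+\tau^s$ for every $s$. By (\ref{i2}),
\begin{equation}\label{e:S}
S_s=\sum_iu_{is}-m+\tau^s\le2P_s+\tau^s\le2\gamma_s-\tau^s.
\end{equation}
So $\gamma$ is admissible.

All three conditions $({\rm T}_i)$ hold. This is clear if no $w_{is}$ in row
$i$ is positive. Otherwise, note that $u_{is}\ge\tau_{is}$ for every cell,
since the cells of used matchings are tight. Then (\ref{i5}) gives
$$\sum_sw_{is}^+\le\sum_s(u_{is}-\tau_{is})-\ep_i
\le e_j+e_k-m-\tau-\ep_i=R_j+R_k.$$

Finally,
\begin{equation}\label{e:eta}
\eta_{is}\le0\ \text{ if $is$ is tight},\qquad\eta_{is}\le R_i\
\text{ for every cell}.
\end{equation}
The first claim is $S_s\le2\gamma_s$. If $is$ is not tight, then
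$\tau_{is}=0$, and (\ref{e:S}) and (\ref{i3}) give
$\eta_{is}=S_s-\gamma_s-w_{is}\le P_s-w_{is}\le R_i$.

\medskip\noindent{\bf Step 3. The case $\tau>0$.}
Let $M=\{1a,2b,3c\}$ be used, so that $\gamma_d>P_d\ge0$. If neither $1d$
nor $2d$ were tight, we could replace $M$ and column $d$ by row $3$ and
columns $a,b$. By symmetry, at least two cells of column $d$ are tight, say
$1d$ and $2d$. Then (\ref{e:S}) gives $w_{3d}<0$. Hence $3d$ is not tight,
$\tau_{3d}=0$ and $\ep_3>0$.

Now try to replace $M$, row $3$ and column $d$ by rows $1,2$ and twice
column $c$. Only the cells $3a,3b,3d$ lose weight. So $3a$ or $3b$ is
tight, and by symmetry we may suppose it is $3b$. The cells
$$1a,\ 1d,\qquad 2b,\ 2d,\qquad 3b,\ 3c$$
are therefore tight. A second used matching, if there is one, is obtained
from $M$ by moving the cell in some row $h\in\{1,2\}$ to column $d$. If
there is none, put $h=1$.

By (\ref{e:eta}), each row $i$ has at most two positive $\eta_{is}$, and
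$\Phi_i\le0$ if it has at most one. If it has two, then $\Phi_i+R+R_i$
equals
$$
\begin{array}{ll}
(w_{2b}+w_{3b})+(w_{2c}+w_{3c})+w_{hd}+w_{1a}&\text{for }i=1,\\
(w_{1a}+w_{3a})+(w_{1c}+w_{3c})+w_{hd}+w_{2b}&\text{for }i=2,\\
(w_{1a}+w_{2a})+(w_{1d}+w_{2d})+w_{2b}+w_{3c}&\text{for }i=3.
\end{array}
$$
Thus $\Phi_i\le0$ is an instance of (\ref{i14}) for the class $D'$. This
instance holds for $D$. The divisors $D_{12},D_{13},D_{23}$ satisfy the
reverse inequality. The divisor of each used matching satisfies it with
equality, because all of $1a,2b,3c,hd$ occur. So it holds for $D'$, and
Lemma~\ref{lem:flow}(a) gives $D'\in\cB$.

\medskip\noindent{\bf Step 4. The case $\tau=0$.}
From now on we consider only covers with $\tau=0$. Step 2 applies to each of
them. Put
$$\Omega_{3d}=W_a+W_b+W_c+w_{3d}-R-R_3,$$
and define the other $\Omega_{is}$ by symmetry. Since
$w_{is}\le\gamma_s$, we have $\Omega_{is}\le\Phi_i$. Using
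$\ep_1+\ep_2+\ep_3=m$, we rewrite the inequalities of Section 4 as follows:
\begin{align}
W_a+W_b+\Gamma_c+w_{3d}&\le R+R_3
 &&\text{by (\ref{i12}), (\ref{i14})},\label{r1}\\
\Omega_{3d}&\le\ep_3&&\text{by (\ref{i13})},\label{r2}\\
P_a+P_b+w_{3c}+w_{3d}&\le R-2\ep_3&&\text{by (\ref{i6})},\label{r3}\\
S_a+S_b+2P_c+2w_{3d}&\le2R-2\ep_3&&\text{by (\ref{i8})},\label{r4}\\
w_{1a}+w_{2b}+W_c+w_{3d}&\le R+\ep_3&&\text{by (\ref{i10})}.\label{r5}
\end{align}
From (\ref{r1}), and from the sum of $({\rm T}_1)$ and $({\rm T}_2)$, we get
\begin{equation}\label{r6}
W_s\ge\Gamma_s+\Omega_{3d}\quad(s\ne d),\qquad
w_{3d}\ge w_{1d}^++w_{2d}^++\Omega_{3d}.
\end{equation}

If $\Omega_{3d}\ge0$, then every other $\Omega_{is}$ is at most zero. For
$i\ne3$ this follows from Lemma~\ref{lem:flow}(b). For $i=3$ it follows
from (\ref{r6}) and the identity
$\Omega_{3s}=\Omega_{3d}-(W_s-w_{3s})-(w_{3d}-W_d)$. The set of covers is
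convex, so there are two possibilities. Either some cover has all
$\Omega_{is}\le0$, or one of the $\Omega_{is}$ is positive on every cover.

\medskip\noindent{\bf Step 5. Some cover has all $\Omega_{is}\le0$.}
Fix its row weights, and hence $D'$, and let $\gamma$ vary. By
Lemma~\ref{lem:flow}(a) we may suppose that $\Phi_3>0$ for one admissible
$\gamma$. By Lemma~\ref{lem:flow}(c) and continuity, we may suppose this
for all of them. Choose $\gamma$ minimizing $\Phi=\Phi_3$, and put
$$\eta_s=\eta_{3s},\qquad J=\{s:\eta_s\ge0\},\qquad\text{so that}\quad
\sum_{s\in J}\eta_s=R_3+\Phi.$$
For $s\notin J$ we have $\gamma_s=\Gamma_s$, as otherwise we could move
weight from $s$ to a column with $\eta>0$. By (\ref{e:eta}), $|J|\ge2$.
Conditions $({\rm T}_1)$ and $({\rm T}_2)$ give $\sum_{s\in A}\eta_s\le
R_3$, so $|J|\le3$.

For $s\notin J$ put
$\gamma_s'=\max(w_{1s}^++w_{2s}^+,\,w_{3s})\le\gamma_s$. We claim that
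$$\sum_{s\in J}W_s+\sum_{s\notin J}\gamma'_s\le R+R_3,
\qquad\text{that is,}\qquad\sum_{s\notin J}(\gamma_s-\gamma'_s)\ge\Phi.$$
If every $\gamma_s'$ equals $w_{1s}^++w_{2s}^+$, add $({\rm T}_1)$ and
$({\rm T}_2)$. Otherwise $\gamma'_d=w_{3d}$ for some $d\notin J$. Then use
(\ref{r1}) if $|J|=2$, and $\Omega_{3d}\le0$ if $|J|=3$.

We also claim that $\sum_{s\in J}\min(\eta_s,\Phi)\ge2\Phi$. By
(\ref{e:eta}), the sum of the $\eta_s$ over $J$ with any one term omitted
is at least $\Phi$. This proves the claim unless $|J|=3$ and all three
terms are less than $\Phi$. In that case let $d\notin J$. By (\ref{i3}),
$P_d\le R_3+w_{3d}$, so $\Phi\le\Gamma_d-\gamma_d'\le R_3$. Hence
$\sum_J\eta_s\ge2\Phi$, as required.

We can therefore choose $t_s\ge0$ with
$$t_s\le\min(\eta_s,\Phi)\ \ (s\in J),\quad\sum_{s\in J}t_s=2\Phi,\qquad
t_s\le\gamma_s-\gamma_s'\ \ (s\notin J),\quad\sum_{s\notin J}t_s=\Phi.$$
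If $J=\{a,b\}$, subtract $t_cF_{3;ab;c}+t_dF_{3;ab;d}$ from $D'$. If
$J=\{a,b,c\}$, subtract
$$(\Phi-t_c)F_{3;ab;d}+(\Phi-t_b)F_{3;ac;d}+(\Phi-t_a)F_{3;bc;d}.$$
In both cases each $R_i$ drops by $\Phi$ and each $P_s$ by $t_s$. For
$s\in J$, $w_{1s}$ and $w_{2s}$ drop by $t_s$; the other $w_{is}$ are
unchanged. Lower each $\gamma_s$ by $t_s$.

Remark (I) applies to the columns in $J$ and (II) to the others, so the new
$\gamma$ is admissible. Both sides of $({\rm T}_1)$ and of $({\rm T}_2)$
have dropped by $2\Phi$. The new value of $\Phi_3$ is $\Phi-2\Phi+\Phi=0$.
By Lemma~\ref{lem:flow}(c), the remainder lies in $\cB$.

\medskip\noindent{\bf Step 6. $\Omega_{3d}$ is positive on every cover.}
Choose a cover minimizing $\Omega=\Omega_{3d}$. By (\ref{r2}),
$0<\Omega\le\ep_3$.

Add to $(\ep_1,\ep_2,\ep_3)$ a small multiple $t>0$ of
$$(1,0,-1),\qquad(0,1,-1)\qquad\text{or}\qquad(\tfrac12,\tfrac12,-1).$$
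This fixes $R$ and the $P_s$, and lowers $\Omega$ by $t$. So it must
destroy the condition $\sum\Gamma_s\le R$. It raises $\Gamma_d$ by at most
$t$. It does not raise $\Gamma_s$ for $s\ne d$, because
$w_{3s}\le2P_s-W_s<\Gamma_s$ by (\ref{e:S}) and (\ref{r6}). Hence
$$\gamma_s=\Gamma_s\ \text{ for all }s,\qquad\Gamma_d=w_{3d},$$
and none of the three moves lowers $\sum_{s\ne d}\Gamma_s$ by $t$ or more.
The first two moves show that a column $s\ne d$ with $\Gamma_s>P_s$ has
$w_{1s}=w_{2s}=\Gamma_s$. The third shows that there is at most one such
column.

Put $\sigma_s=2\gamma_s-S_s\ge0$. If there is such a column, call it $c$;
then $\sigma_c=-w_{3c}\le\ep_3$. Otherwise let $c\ne d$ be a column
minimizing $\sigma_c$ among the three. In both cases $\gamma_a=P_a$ and
$\gamma_b=P_b$. Inequality (\ref{r4}) gives the first of the following
bounds, and the choice of $c$ then gives the second:
\begin{equation}\label{r7}
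\sigma_s+\sigma_c\ge2\ep_3,\qquad\sigma_s\ge\ep_3\qquad(s=a,b).
\end{equation}
Next,
$$(P_s-w_{1s})+(P_{s'}-w_{2s'})\ge\ep_3-\sigma_c
\qquad\text{for }s,s'\in\{a,b\}.$$
For $s\ne s'$ this is the sum of (\ref{r3}) and (\ref{r5}). For $s=s'$ the
left side is $\sigma_s+w_{3s}$, and we use (\ref{r7}) and
$w_{3s}\ge-\ep_3$. Both terms on the left are nonnegative. So there are
$y_1,y_2\ge0$ with
$$y_1+y_2=(\Omega-\sigma_c)^+,\qquad
y_2\le P_s-w_{1s},\quad y_1\le P_s-w_{2s}\qquad(s=a,b).$$

Put $z=\Omega+y_1+y_2=\max(\Omega,\,2\Omega-\sigma_c)$. Then
\begin{equation}\label{r8}
\sigma_a,\sigma_b\ge z,\qquad\eta_{3a},\eta_{3b}\ge\Omega,\qquad
\eta_{3c}\ge z.
\end{equation}
These follow from (\ref{r7}), from (\ref{r6}), and from
$\eta_{3c}=\gamma_c-w_{3c}-\sigma_c\ge2\ep_3-\sigma_c$, which is
(\ref{r3}). Note also that $\Phi_3=\Omega$.

In the definition of $D'$, now use the nonnegative row weights
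$$(\ep_1+\Omega+y_1,\ \ep_2+\Omega+y_2,\ \ep_3-\Omega),$$
and take the column weights
$$(\gamma_a-z,\ \gamma_b-z,\ \gamma_c-\Omega,\ \gamma_d+\Omega).$$
Then $m'$, each $P_s$ and each $S_s$ drop by $z$. The sum $R$ drops by
$2z$, while $R_3$ and each $W_s$ drop by $z+\Omega$. We still have
$\sum\gamma_s=R$ and $P_s\le\gamma_s$. We also have
$w_{1s},w_{2s}\le\gamma_s$; in columns $a,b$ this is the choice of
$y_1,y_2$.

The numbers $\sigma_a,\sigma_b,\sigma_c$ drop by $z,z,2\Omega-z$, and
$\eta_{3a},\eta_{3b},\eta_{3c}$ drop by $\Omega,\Omega,z$. By (\ref{r8})
and the definition of $z$, all six remain nonnegative. So (I) applies to
columns $a,b,c$. By (\ref{r6}), (II) applies to column $d$. Thus the new
$\gamma$ is admissible, and the new value of $\Phi_3$ is
$$\Omega-(2\Omega+z)+(z+\Omega)=0.$$
The left side of $({\rm T}_1)$ drops by at least $3(\Omega+y_1)$, and the
right side drops by $2\Omega+2y_1+y_2$. Since $y_2\le\Omega$, the condition
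persists. The same holds for $({\rm T}_2)$. By Lemma~\ref{lem:flow}(c), the
new $D'$ lies in $\cB$. Theorem~\ref{thm:main} is proved. \hfill$\square$

\subsection{A fibration by plane cubics}

\begin{prop}\label{prop:five}
If $|A|\ge5$, then $\NE^1(V_A)$ is not polyhedral.
\end{prop}

\begin{proof}
Effectivity of a class is unchanged by extending the ground field, so we
may take it to be uncountable. Choose five points $0,\infty,a,b,c$ of $A$,
let $f(x)=(x-a)(x-b)(x-c)$, and put
$$\lambda=\frac{x_2(x_1-x_2)(x_1-x_3)}{x_3f(x_1)},\qquad
\mu=\frac{x_1(x_2-x_1)(x_2-x_3)}{x_3f(x_2)}.$$
Then
\begin{equation}\label{e:cubic}
\lambda f(x_1)+\mu f(x_2)=(x_1-x_2)^2,\qquad
\frac{x_1-x_3}{x_3}=\frac{\lambda f(x_1)}{x_2(x_1-x_2)}.
\end{equation}
So $V_A$ is birational to the total space of the net of plane cubics
$$\lambda f(x_1)+\mu f(x_2)=\nu(x_1-x_2)^2.$$
The generic member $C$ is smooth. Indeed, a general member with $\mu=0$ is
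smooth in characteristic different from two, and a general member with
$\nu=0$ is smooth in characteristic two.

\medskip\noindent{\em The family of cubics is open in $V_A$.}
The form
$$\omega=\frac{dx_1\wedge dx_2\wedge dx_3}{(x_1-x_2)(x_1-x_3)(x_2-x_3)}$$
has divisor $-(D_{12}+D_{13}+D_{23}+2E+\sum E_s)$ on $V_A$. Let $V^\circ$
be the complement of its support. We claim that $C$ maps into $V^\circ$.

Only points where two coordinates agree need to be examined. A branch with
$x_j=x_k=s\in A$ and $x_i\ne s$ lands in $V^\circ$ provided that the ratio
of the local coordinates of $x_j$ and $x_k$ at $s$ does not tend to $1$.
There are three cases.
\begin{itemize}
\item At a point at infinity of $C$ we have $x_1=x_2=\infty$, and
$\theta=x_2/x_1$ satisfies $\theta^3=-\lambda/\mu$. So $\theta\ne1$, and
$x_3=\theta(1-\theta)/\lambda$ is finite.
\item If $x_1=x_2=s$ is finite, then $f(s)=0$, and $(x_2-s)/(x_1-s)$ tends
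to $-\lambda/\mu\ne1$. The second equation in (\ref{e:cubic}) shows that
$x_3\ne s$.
\item Suppose $x_1=x_3=s$ and $x_2\ne s$, both finite. The same equation
shows that $s=0$ or $f(s)=0$, and that $(x_1-x_3)/(x_1-s)$ does not tend to
zero. The case $x_2=x_3$ is symmetric.
\end{itemize}
This proves the claim.

Over a dense open subset of $\{\lambda\mu\ne0,\ \nu=1\}$ we thus have a
smooth projective family of cubics $\cC$ and a birational morphism
$\cC\ra V^\circ$. Differentiating $\lambda$ with respect to $x_3$ gives
$$\omega=\frac{dx_1\wedge dx_2\wedge d\lambda}{\lambda\mu f(x_2)}.$$
Up to sign, this is $(\lambda\mu)^{-1}$ times the Poincar\'e residue form
of the family, which is regular and nowhere zero on $\cC$. So
$\cC\ra V^\circ$ is \'etale and birational, and hence an open immersion.

\medskip\noindent{\em A consequence of polyhedrality.}
Let $N\subset\NS(V_A)\otimes\bR$ be the span of the prime divisors that
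miss $C$. Every other prime divisor of $V_A$ is the closure of a closed
point of $C$. By Riemann--Roch on $C$, every rational class of positive
degree on $C$ is therefore the sum of an effective class and an element of
$N$.

Suppose that $\NE^1(V_A)$ is polyhedral. Then $\NE^1(V_A)+N$ is closed, so
it contains all classes of degree zero on $C$. The divisors $E_{3a}$ and
$E_{3b}$ cut out the rational points $(a,a)$ and $(b,b)$. Hence
$$E_{3a}-E_{3b}+v\in\NE^1(V_A)\qquad\text{for some }v\in N.$$

Take a very general pencil in the net, and let $Y$ be the associated
rational elliptic surface. The points $(a,a)$ and $(b,b)$ are simple base
points, and give disjoint sections $\xi_a,\xi_b$ of self-intersection $-1$.
The class above is a limit of a sequence of effective divisors, none of
which contains the image of $Y$. Pull back to a resolution of
$Y\dashrightarrow V_A$ and push forward to $Y$. We find that $\xi_a-\xi_b$,
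plus a real combination of fiber components, is pseudoeffective.

This class has degree zero on the fibers. In its Zariski decomposition the
negative part therefore lies in fibers, and the nef part is proportional to
a fiber by the Hodge index theorem. So $\xi_a-\xi_b$ is numerically a
combination of fiber components.

\medskip\noindent{\em The contradiction.}
Every member of the net with $(\lambda,\mu)\ne(0,0)$ is smooth at $(a,a)$
and $(b,b)$. If these points lie on different components, one of the two
components is a line, say the tangent line at $(a,a)$. It is parametrized
by $(a+\mu t,\,a-\lambda t)$, and $\lambda+\mu\ne0$ because it misses
$(b,b)$. On this line the cubic equals
$$(\lambda+\mu)\,t^2\big(\lambda\mu(\mu-\lambda)\,t
+\lambda\mu(2a-b-c)-\nu(\lambda+\mu)\big).$$
With $\lambda+\mu\ne0$, this vanishes identically for only finitely many
$(\lambda:\mu:\nu)$, and our pencil avoids them. So $\xi_a$ and $\xi_b$
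meet the same component of every fiber of $Y$. Thus $\xi_a-\xi_b$ is both a
combination of fiber components and orthogonal to all of them. Its square
is then zero, whereas $(\xi_a-\xi_b)^2=-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

The case $q=1$ is trivial, $q=2$ is Proposition~\ref{prop:two}, and
$(r,q)=(4,3)$ is Theorem~\ref{thm:main}.

The case $(r,q)=(3,3)$ is the theorem of \cite{HT}. It also follows from
Theorem~\ref{thm:main} by pushing forward along the birational morphism
$V_{\{a,b,c,d\}}\ra V_{\{a,b,c\}}=\oM_{0,6}$, which forgets the
coefficients $p_d$ and $u_{id}$. The fifteen fixed-point divisors not
involving $d$ map to the fixed-point divisors of $\oM_{0,6}$. The other
nonboundary generators map into the boundary cone. Up to symmetry, the
image of each divisor on the left below is the class on the right plus
exceptional divisors:
$$
\begin{array}{l|l}
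F_{\{1a,2b,3d\}}&D_{23}+D_{1b}\\
F_{3;ab;d},\ F_{3;ad;b}&D_{3a}+D_{1b}+D_{2b}\\
G_{3;d},\ G_{3;c}&D_{3a}+D_{1b}+D_{2b}+D_{1c}+D_{2c}
\end{array}
$$

Suppose $q\ge3$ and $r+q\ge8$. The generic fiber of $X_A[q]\ra X_A[q-3]$ is
$V_{A'}$, where $A'$ consists of $r+q-3\ge5$ rational points over the
function field. Its Picard group and effective cone do not change on
passing to the algebraic closure. By Proposition~\ref{prop:five} and
Section~\ref{sect:gen}, $\NE^1(X_A[q])$ is not polyhedral.

The only remaining case is $(r,q)=(3,4)$. Here $X_A[4]=\oM_{0,7}$, whose
closed effective cone is not polyhedral in any characteristic
\cite[Theorem~1]{Br}. \hfill$\square$

\subsection{Divisors on $\oM_{0,7}$}

The three singular fibers of $\pi:\oM_{0,7}\ra\oM_{0,4}$ have $24$
components in all, each a boundary divisor. They span the kernel of
restriction to the generic fiber. Applying Theorem~\ref{thm:main} to the
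geometric generic fiber gives the following.

\begin{cor}\label{cor:seven}
Modulo the span of the components of the singular fibers of $\pi$, the cone
$\NE^1(\oM_{0,7})$ is polyhedral with $104$ extremal rays. These are spanned
by $32$ boundary divisors, $60$ pull-backs of Keel--Vermeire divisors and
$12$ translates of Opie's divisor under $\fS_7$.
\end{cor}

\begin{thebibliography}{CLTU}

\bibitem[Br]{Br} L. Braun, {\em The moduli space of stable rational curves
with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[Ca]{Ca} A.-M. Castravet, {\em The Cox ring of $\oM_{0,6}$}, Trans.
Amer. Math. Soc. {\bf 361} (2009).

\bibitem[CLTU]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia,
{\em Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine
Angew. Math. {\bf 800} (2023).

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, {\em Hypertrees,
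projections, and moduli of stable rational curves}, J. Reine Angew. Math.
{\bf 675} (2013).

\bibitem[DJ]{DJ} M. Dutour Sikiri\'c and E. Jovinelly, {\em Extreme
divisors on $\oM_{0,7}$ and differences over characteristic 2},
arXiv:2203.13917.

\bibitem[Ga]{Ga} D. Gale, {\em A theorem on flows in networks}, Pacific J.
Math. {\bf 7} (1957).

\bibitem[Ha]{Ha} B. Hassett, {\em Moduli spaces of weighted pointed stable
curves}, Adv. Math. {\bf 173} (2003).

\bibitem[HT]{HT} B. Hassett and Yu. Tschinkel, {\em On the effective cone
of the moduli space of pointed rational curves}, arXiv:math/0110231.

\bibitem[KS]{KS} B. Kim and F. Sato, {\em A generalization of
Fulton--MacPherson configuration spaces}, arXiv:0806.3819.

\bibitem[Mu]{Mu} S. Mullane, {\em Isoresidual fibrations and the birational
geometry of moduli of pointed stable curves}, arXiv:2510.25044.

\bibitem[Op]{Op} M. Opie, {\em Extremal divisors on moduli spaces of
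rational curves with marked points}, Michigan Math. J. {\bf 65} (2016).

\bibitem[TVV]{TVV} D. Testa, A. V\'arilly-Alvarado and M. Velasco, {\em Big
rational surfaces}, Math. Ann. {\bf 351} (2011).

\bibitem[Ve]{Ve} P. Vermeire, {\em A counterexample to Fulton's conjecture
on $\oM_{0,n}$}, J. Algebra {\bf 248} (2002).

\end{thebibliography}

\end{document}
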